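# Persuasion and Welfare: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scores and ratings affect different members of a population differently. Doval and Smolin (2024) characterize the welfare profiles that information can generate as a section of the convex hull of the graph of a truth-adjusted welfare function. We prove their theorem from Bayes' rule and the existence of a basis, allowing, as they do, countably many signals and any bounded welfare function. The proof uses no separation theorem, induction on dimension, or compactness argument. It is also constructive: discarding the tail of the signal set and slightly rescaling a few of the remaining signals reproduces every type's welfare exactly.

## 1 Introduction

A credit score, a grading scheme, or a recommendation algorithm helps some of the people it describes and hurts others. Choosing among such policies requires knowing which distributions of welfare are feasible. Doval and Smolin (2024) call the set of feasible welfare profiles the *Bayes welfare set*. Their main result, Theorem 1, describes this set geometrically, and their analyses of Pareto efficiency and reputation build on it.

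In this paper, we give an elementary proof of that theorem. The theorem equates two sets. The first is generated by information structures, which may have *countably* many signals. The second is a section of a convex hull, whose points are *finite* averages. A proof must therefore translate between signals and beliefs, and it must replace an infinite average by a finite one. The translation is an application of Bayes' rule. The replacement is the substantive step, because the welfare function may be discontinuous and the convex hull need not be closed.

**Theorem 1** restates the characterization. Our proof attaches to each signal a vector that records its contribution to each type's mass and welfare. Finitely many of these vectors span the others, so the total contribution of the signals far out in the list is a linear combination of them with small coefficients. These coefficients may be negative. However, each spanning vector already enters the sum with coefficient one, so adding a small coefficient leaves it positive. The infinite sum is thus a finite sum with positive weights.

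**Corollary 1** records what this construction does to a given information structure. With $N$ types, the structure can be truncated without changing any type's welfare, by rescaling at most $2N$ signals by factors arbitrarily close to one. **Corollary 2** recovers Doval and Smolin's bound on the number of signals.

**Related Literature:** The model, the truth-adjusted welfare function, Theorem 1, and Corollary 2 are due to Doval and Smolin (2024). Their proof combines a change of measure, which they attribute to Alonso and Câmara (2016), with the correspondence between information structures and Bayes plausible distributions of posteriors (Aumann and Maschler, 1995; Kamenica and Gentzkow, 2011). Our identity (2) is the signal-by-signal form of these two ideas. Their proof treats the passage from infinite to finite averages as part of the definition of the convex hull.

That passage is justified by a classical fact: a mean in Euclidean space belongs to the convex hull of the points being averaged (Richter, 1957; Rubin and Wesler, 1958; see also Cook and Webster, 1972). The standard proof uses supporting hyperplanes and a reduction of dimension. Bayer and Teichmann (2006) give a short proof along these lines, and recent treatments continue to argue by induction on dimension (Clerico, 2026, Lemma 7; di Dio, 2026, Theorem 1.13; Salako and Muhammad, 2026, Lemma A.1). Whereas these results cover general measures, Theorem 1 involves only series, and our argument exploits this.

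The closest antecedent we know for our argument comes from numerical integration. Davis (1967) constructs exact quadrature rules with nonnegative weights by correcting an approximate rule at finitely many nodes. We apply the same idea to a partial sum, where no continuity is needed. We describe Davis's method from memory and have not examined the proofs in Rubin and Wesler (1958) or Cook and Webster (1972), so we claim no priority for the device as an observation about series. Our contribution is the resulting self-contained proof of Theorem 1.

**Notation:** We identify functions on the type set with vectors in $\mathbb{R}^N$. For a set $X$, $\operatorname{co}(X)$ is the set of finite convex combinations of its elements. No closure is taken.

## 2 Model

The model is that of Doval and Smolin (2024). Types belong to a finite set $\Theta$ with $N$ elements and are distributed according to a full-support prior $\mu_0\in\Delta(\Theta)$.

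**Welfare function:** An individual of type $\theta$ obtains $w(\mu,\theta)$ when an outside observer holds belief $\mu$ about her type. The function $w:\Delta(\Theta)\times\Theta\to\mathbb{R}$ is bounded. It need not be continuous, or even measurable.

**Information structures:** An information structure $\Pi=(\pi,S)$ specifies a countable signal set $S$ and a distribution $\pi(\cdot|\theta)\in\Delta(S)$ for each type. We discard signals that no type sends. The probability $t_s>0$ of signal $s$ and the posterior $\mu_s\in\Delta(\Theta)$ satisfy Bayes' rule:

$$
\mu_0(\theta)\,\pi(s|\theta)=t_s\,\mu_s(\theta)\qquad\text{for all }\theta\in\Theta. \tag{BR}
$$

**Bayes welfare profiles:** Under $\Pi$, type $\theta$ has expected welfare

$$
w_\Pi(\theta)=\sum_{s\in S}\pi(s|\theta)\,w(\mu_s,\theta). \tag{1}
$$

**Definition 1 (Bayes welfare set).** The Bayes welfare set is $\mathrm{W}=\{w_\Pi:\Pi\text{ is an information structure}\}\subseteq\mathbb{R}^N$.

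We use two examples to locate the difficulty in the proof. Both have two equally likely types, $\theta_L$ and $\theta_H$, and $\mu$ denotes the probability of $\theta_H$.

**Example 1 (Approval).** An application is approved when the applicant is more likely than not to be of type $\theta_H$. Thus, $w(\mu,\theta)=1$ if $\mu>1/2$, and $w(\mu,\theta)=0$ otherwise. ◊

**Example 2 (Credit ratings).** As in Doval and Smolin's application of the same name, a loan is granted with a probability equal to the borrower's reputation: $w(\mu,\theta)=\mu$. ◊

## 3 Characterization

Define the *truth-adjusted welfare function* by

$$
\hat w(\mu,\theta)=\frac{\mu(\theta)}{\mu_0(\theta)}\,w(\mu,\theta).
$$

Let $\hat{\mathrm w}(\mu)=(\hat w(\mu,\theta))_{\theta\in\Theta}$, and let $g(\mu)=(\mu,\hat{\mathrm w}(\mu))\in\mathbb{R}^{2N}$ be the point of the graph of $\hat{\mathrm w}$ above $\mu$.

**Signals as vectors:** Equation (BR) can be read in either direction. Given the likelihoods $\pi(s|\cdot)$, it determines $t_s$ and $\mu_s$: sum over $\theta$ to find $t_s$, and then divide. Given $t_s>0$ and a belief $\mu_s$, it determines the likelihoods. In either case, substituting (BR) into the definition of $g$ gives

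$$
t_s\,g(\mu_s)=\Big(\big(\mu_0(\theta)\pi(s|\theta)\big)_{\theta\in\Theta},\ \big(\pi(s|\theta)w(\mu_s,\theta)\big)_{\theta\in\Theta}\Big). \tag{2}
$$

The first $N$ coordinates are the masses of the types that send $s$. The last $N$ are the contributions of $s$ to the welfare profile (1).

**From countably to finitely many signals:** Summing (2) over signals writes $(\mu_0,w_\Pi)$ as a possibly infinite average of points on the graph. The two obvious ways to make this average finite both fail. The first is to take a limit of finite averages.

**Example 1 (continued).** Fix $\eta\in(0,1)$. Let $\theta_H$ always send signal $1$, and let $\theta_L$ send signal $1$ with probability $1-\eta$ and signal $2$ otherwise. The posteriors are $1/(2-\eta)$ and $0$, so the profile is $(1-\eta,1)$. The limit $(1,1)$ is not in $\mathrm W$, because it would require every posterior to exceed the prior. Hence, a limit of feasible profiles need not be feasible. ◊

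The second is to pool all but finitely many signals into one.

**Example 2 (continued).** Suppose signals $1,2,\dots$ induce distinct posteriors. By (2), the welfare of $\theta_H$ is $2\sum_s t_s\mu_s^2$. Because the square is strictly convex, pooling the signals $s>n$ strictly lowers this welfare, however large $n$ is. ◊

Pooling creates a new posterior, at which we have no control over $w$. Instead, multiplying a signal's likelihoods by a common positive factor leaves its posterior unchanged. Our proof uses only this operation and the deletion of signals.

**Theorem 1 (Doval and Smolin, 2024).** *The Bayes welfare set is*

$$
\mathrm W=\left\{\mathrm w\in\mathbb{R}^N:(\mu_0,\mathrm w)\in\operatorname{co}(\operatorname{graph}\hat{\mathrm w})\right\}.
$$

All proofs are in Appendix A. In Example 2, the construction has a closed form.

**Example 2 (continued).** The coordinates of $g(\mu)=(1-\mu,\ \mu,\ 2\mu(1-\mu),\ 2\mu^2)$ are polynomials of degree at most two. Hence, $g(\mu)=\sum_{b=1}^3\ell_b(\mu)g(\mu_b)$, where $\ell_1,\ell_2,\ell_3$ are the Lagrange polynomials with nodes $\mu_1,\mu_2,\mu_3$. For $n\geq3$, delete all signals $s>n$ and multiply the likelihoods of each signal $b\in\{1,2,3\}$ by

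$$
1+\frac{1}{t_b}\sum_{s>n}t_s\,\ell_b(\mu_s).
$$

This leaves the sum of the vectors (2) unchanged. The three factors tend to one as $n$ grows, so they are eventually positive. The result is then a finite information structure with the original welfare profile. ◊

**Cardinality:** The same construction works for every welfare function.

**Corollary 1 (Exact truncation).** *Let $\Pi$ have signals $1,2,\dots$, and let $\delta\in(0,1)$. For every sufficiently large $n$, there are numbers $\varepsilon_1,\dots,\varepsilon_n\in(-\delta,\delta)$, at most $2N$ of them nonzero, such that*

$$
\pi'(s|\theta)=(1+\varepsilon_s)\,\pi(s|\theta),\qquad s=1,\dots,n,
$$

*defines an information structure $\Pi'$. Each of its signals induces the same posterior as under $\Pi$, and $w_{\Pi'}=w_\Pi$.*

Corollary 1 keeps the information structure close to the original one. If closeness is not required, Carathéodory's elimination argument bounds the number of signals.

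**Corollary 2 (Doval and Smolin, 2024).** *Every profile in $\mathrm W$ is induced by an information structure with at most $2N$ signals.*

### 3.1 In what sense is the proof simpler?

The proof printed in Doval and Smolin (2024) is brief. It asserts that $(\mu_0,\mathrm w)$ lies in the convex hull exactly when $\mathrm w$ is the expectation of $\hat{\mathrm w}$ under a Bayes plausible distribution. For finitely supported distributions, this is the definition of the convex hull. The proof, however, applies the assertion to the distribution induced by an arbitrary information structure, and there it needs an argument.

**Remark 1 (The finite reduction is not a formality).** The assertion fails if $\Theta$ is countably infinite. Let $w(\mu,\theta)=\mu(\theta)$, so that full disclosure gives every type welfare $1$. A finite representation of this profile with weights $t_k>0$ would require

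$$
\sum_k t_k\mu_k(\theta)=\mu_0(\theta)=\sum_k t_k\mu_k(\theta)^2\qquad\text{for all }\theta.
$$

Every $\mu_k$ would then be a point mass, and finitely many point masses cannot average to $\mu_0$. Any complete proof must therefore use finite dimensionality.

The simplest complete proof we know supplements Doval and Smolin's with the following classical argument. If the mean lies outside the convex hull, a hyperplane through the mean has the hull on one side. Every point with positive weight must then lie on that hyperplane, and the argument repeats in one dimension fewer. The table compares that proof with ours.

| Step | Existing proof, completed | This paper |
|---|---|---|
| From conditional to unconditional expectations | Change-of-measure claim | Identity (2) |
| From beliefs to signals | Splitting lemma | Identity (2) |
| From infinite to finite averages | Separation from a possibly non-closed convex set, and induction on dimension | Expansion of the tail in a basis |

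The first two rows only consolidate known calculations. The simplification is in the third. The classical argument is short once the separation theorem is granted, but it needs that theorem for points on the boundary of a non-closed set. The usual proof of that case involves nearest-point projections, a compactness argument, and the fact that a convex set and its closure have the same interior. Our argument needs none of these, and it replaces the induction by a formula for the new weights.

## 4 Conclusion

The characterization of the Bayes welfare set follows from two observations. Bayes' rule identifies each signal with a positive multiple of a point on the graph of the truth-adjusted welfare function. Finite dimensionality lets a few signals absorb the contribution of a sufficiently remote tail.

The proof uses the boundedness of $w$ only to ensure that (1) converges. Theorem 1 therefore also holds for unbounded welfare functions, provided $\mathrm W$ is defined using the information structures for which (1) converges absolutely.

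## A Omitted proofs from Section 3

**Proof of Theorem 1.** Suppose $(\mu_0,\mathrm w)=\sum_{s=1}^n t_s\,g(\mu_s)$ with all $t_s>0$, and define $\pi(s|\theta)\geq0$ by (BR). By (2), the first $N$ coordinates of this equality say that $\sum_s\pi(s|\theta)=1$ for every $\theta$. Thus, $\pi$ defines an information structure $\Pi$, whose posteriors are the $\mu_s$ by (BR). The last $N$ coordinates say that $\mathrm w=w_\Pi$.

Conversely, fix $\Pi$, number its signals $1,2,\dots$, and let $z_s=t_s\,g(\mu_s)$. By (2),

$$
(\mu_0,w_\Pi)=\sum_s z_s,
$$

where the sum converges because $w$ is bounded. Choose among the $z_s$ a basis $\{z_b\}_{b\in B}$ of their span, so that $|B|\leq2N$. Subspaces of $\mathbb{R}^{2N}$ are closed, so each tail of the sum lies in this span:

$$
\sum_{s>n}z_s=\sum_{b\in B}\varepsilon_b(n)\,z_b.
$$

The tails tend to zero, and hence so do their coordinates $\varepsilon_b(n)$. (If $S$ is finite, the tails are eventually zero.) Fix $n\geq\max B$ with $|\varepsilon_b(n)|<1$ for all $b\in B$. Set $\varepsilon_s=\varepsilon_s(n)$ for $s\in B$, and $\varepsilon_s=0$ otherwise. Then

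$$
(\mu_0,w_\Pi)=\sum_{s\leq n}(1+\varepsilon_s)\,t_s\,g(\mu_s). \tag{A.1}
$$

The weights $(1+\varepsilon_s)t_s$ are positive. Adding the first $N$ coordinates of (A.1) shows that they sum to one. Hence, $(\mu_0,w_\Pi)\in\operatorname{co}(\operatorname{graph}\hat{\mathrm w})$. ∎

**Proof of Corollary 1.** In the second part of the preceding proof, $|\varepsilon_b(n)|<\delta$ for all $b\in B$ once $n$ is large. Apply the first part to (A.1). It yields an information structure with posteriors $\mu_s$, profile $w_\Pi$, and likelihoods

$$
\frac{(1+\varepsilon_s)\,t_s\,\mu_s(\theta)}{\mu_0(\theta)}=(1+\varepsilon_s)\,\pi(s|\theta).
$$

Only the at most $2N$ signals in $B$ have $\varepsilon_s\neq0$. ∎

**Proof of Corollary 2.** Given $\mathrm w\in\mathrm W$, use Theorem 1 to write $(\mu_0,\mathrm w)=\sum_{s=1}^n t_s\,g(\mu_s)$ with all $t_s>0$ and $n$ minimal. If $n>2N$, then $\sum_s a_s\,g(\mu_s)=0$ for some numbers $a_s$, at least one of them positive. Let $c=\min\{t_s/a_s:a_s>0\}$. The weights $t_s-ca_s$ are nonnegative and represent the same point, and one of them is zero. This contradicts minimality, so $n\leq2N$. The first part of the proof of Theorem 1 then gives an information structure with $n$ signals that induces $\mathrm w$. ∎
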